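\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step #1.}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cpol}{\mathcal{C}_{\mathrm{pol}}}
\newcommand{\A}[1]{\ensuremath{\mathrm{(A}_{#1}\mathrm{)}}}

\begin{document}

\title{The exact solvability threshold for path--dependent nonlinear Kolmogorov
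equations with time--delayed generators and applications to finance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of well--posedness, in the viscosity sense, of the
path--dependent nonlinear Kolmogorov equation
\[
\begin{cases}
\partial_t u(t,\phi)+\mathcal{L}u(t,\phi)
+f\big(t,\phi,u(t,\phi),\partial_x u(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)=0,\\
u(T,\phi)=h(\phi),
\end{cases}
\]
where $(u(\cdot,\phi))_t=(u(t+\theta,\phi))_{\theta\in[-\delta,0]}$. Existence and
uniqueness hold throughout a class of Lipschitz generators if and only if the solution
of one scalar delay differential equation is positive at time $T$. For generators that
are $L$--Lipschitz in the present value and $k$--Lipschitz in the past, for the supremum
norm, this happens for all $T$ if and only if $k\delta e^{L\delta}\le 1/e$. A
nonincreasing dependence on the past needs no smallness condition if it is Lipschitz
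for an $L^2$ norm, and we show that this is false for the supremum norm. The proof uses
a positive adjoint process for backward stochastic differential equations with
time--delayed generators. Applications to hedging and to $g$--expectations are given.
\end{abstract}

\textbf{AMS Classification subjects:} 35D40, 35K10, 60H10, 60H30, 34K11\medskip

\textbf{Keywords or phrases:} Path--dependent partial differential equations; viscosity
solutions; Feynman--Kac formula; time--delayed generators; nonoscillation.

\section{Introduction}

The subject of this paper is the solvability of the path--dependent nonlinear Kolmogorov
equation (PDKE)
\begin{equation}\label{PDKE}
\begin{cases}
-\partial_t u(t,\phi)-\mathcal{L}u(t,\phi)
-f\big(t,\phi,u(t,\phi),\partial_x u(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)=0,\\
u(T,\phi)=h(\phi),
\end{cases}
\end{equation}
for $t\in[0,T)$ and $\phi\in\Lambda:=\mathcal{C}([0,T];\R^d)$, where
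\[
\mathcal{L}u:=\tfrac12\mathrm{Tr}\big[\sigma\sigma^*\partial^2_{xx}u\big]
+\langle b,\partial_x u\rangle .
\]
The delay $\delta>0$ is fixed. A continuous real function $x$ on $[0,T]$ is always
prolonged by $x(0)$ to negative times, and $x_t:=(x(t+\theta))_{\theta\in[-\delta,0]}$
is an element of $\D:=\mathcal{C}([-\delta,0];\R)$. Through the formula
$u(t,\phi)=Y^{t,\phi}(t)$, equation \eqref{PDKE} corresponds to the decoupled system
\begin{equation}\label{FBSDE}
\left\{
\begin{aligned}
X^{t,\phi}(s)&=\phi(t)+\int_t^s b(r,X^{t,\phi})dr+\int_t^s\sigma(r,X^{t,\phi})dW(r),\\
Y^{t,\phi}(s)&=h(X^{t,\phi})
+\int_s^T f(r,X^{t,\phi},Y^{t,\phi}(r),Z^{t,\phi}(r),Y^{t,\phi}_r)dr
-\int_s^T Z^{t,\phi}(r)dW(r)
\end{aligned}
\right.
\end{equation}
on $[t,T]$, completed by
\begin{equation}\label{past}
X^{t,\phi}(s)=\phi(s),\qquad Y^{t,\phi}(s)=Y^{s,\phi}(s),\qquad Z^{t,\phi}(s)=0,
\qquad s\in[0,t).
\end{equation}

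This problem was introduced by Cordoni, Di Persio, Maticiuc and Z\u{a}linescu
\cite{CDMZ}. They take $f$ to be $L$--Lipschitz in $(y,z)$ and assume, for a probability
measure $\alpha$ on $[-\delta,0]$, that
\begin{equation}\label{L2}
|f(t,\phi,y,z,\hat y)-f(t,\phi,y,z,\hat y')|\le\sqrt K\,\|\hat y-\hat y'\|_\alpha,
\qquad \|\eta\|_\alpha:=\Big(\int\eta^2d\alpha\Big)^{1/2}.
\end{equation}
Their main result \cite[Theorem 13]{CDMZ} gives a viscosity solution when $\delta\le T$ and
\begin{equation}\label{old}
K\,\frac{\gamma e^{(\gamma+6L^2/\gamma)\delta}}{(1-\gamma)L^2}\,\max\{1,T\}<\frac1{290}
\qquad\text{for some }\gamma\in(0,1).
\end{equation}
Uniqueness is outlined in \cite[Remark 15]{CDMZ} for bounded, uniformly continuous data.

We will prove that \eqref{PDKE} is solvable for all data in this class if and only if the
solution of
\begin{equation}\label{w-intro}
w'(t)=-Lw(t)-\sqrt K\,\|w_t^+\|_\alpha,\qquad w=1\ \text{on }[-\delta,0],
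\end{equation}
satisfies $w(T)>0$. The same condition is necessary and sufficient for uniqueness. It
holds for all $T$ and all $\alpha$ exactly when
\begin{equation}\label{1/e}
\sqrt K\,\delta\,e^{L\delta}\le 1/e .
\end{equation}

Let us place this result in the literature. Nonlinear backward stochastic differential
equations (BSDEs) and their link with semilinear PDEs are due to Pardoux and Peng
\cite{PP90,PP92}. The functional It\^o calculus of \cite{Du,CF} led Ekren, Keller, Touzi
and Zhang \cite{EKTZ} to a notion of viscosity solution on path space. For equations
without the term $(u(\cdot,\phi))_t$, Ren, Touzi and Zhang \cite{RTZ} proved a comparison
theorem allowing degenerate $\sigma$, with a somewhat different class of test functions.

For BSDEs with time--delayed generators, Delong and Imkeller \cite{DI} proved
well--posedness when the horizon or the Lipschitz constant is small. They also solved two
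linear examples, with generators $kY(s-T)$ and $k\int_0^sY(r)dr$. These become ill--posed
at $kT=1$ and at $T\sqrt k=\pi/2$ respectively, and they are well--posed for every $k<0$.
Both phenomena studied here are thus visible in \cite{DI} for particular linear equations.
The theory has since been extended to $L^p$ solutions \cite{RRZ}, infinite horizons
\cite{LT}, generalized BSDEs \cite{DGMZ} and Neumann boundary conditions \cite{DGZ2}. The
version of \eqref{PDKE} with jumps is treated in \cite{DGZ1}, under \eqref{old} with $578$
in place of $290$. Hua and Luo \cite{HL} obtain global solvability for a special kind of
delay, which reduces to a monotone forward--backward system. We are not aware of an earlier
necessary and sufficient condition for the class \eqref{L2}.

Our main result, Theorem \ref{main}, goes beyond this class in two ways. First, the norm in
\eqref{L2} may be replaced by any lattice seminorm on $\D$, for instance the supremum norm,
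and the threshold is exact for each of them. Secondly, under \eqref{L2} only the increasing
part of the dependence on $y$ and $\hat y$ enters the threshold. In particular, if $f$
satisfies \eqref{L2} and is nonincreasing in $\hat y$, then \eqref{PDKE} is well--posed for
all $K$, $L$, $\delta$ and $T$. One may ask whether this last statement also holds for the
supremum norm. Proposition \ref{counter} shows that it does not. Throughout, the data are
only continuous in $\phi$, with polynomial growth, and $\sigma$ may be degenerate. As in
\cite[Theorem 13]{CDMZ}, the equation is scalar and has no delay in the gradient.

Picard's iteration may diverge in this range. We use instead an a priori estimate and the
method of continuation, which is familiar for forward--backward systems \cite{HP}. The
estimate comes from the adjoint of the linearized equation. It is known that this adjoint
is a time--advanced equation \cite{CH}. The main point here is that, after discretization,
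it has a \emph{positive} solution, with moment bounds that do not depend on the decreasing
part of the generator. The construction is close in spirit to the characteristic equation
of \cite{MWZZ}. The constant $1/e$ is the classical one from the oscillation theory of delay
equations, see \cite{GL}. To identify viscosity solutions with solutions of the BSDE we
adapt ideas of \cite{EKTZ,RTZ}.

Section \ref{sec:pre} recalls pathwise derivatives and viscosity solutions. Section
\ref{sec:sys} introduces the threshold and solves the delayed BSDE. Section \ref{sec:pde}
contains the main theorem, the Feynman--Kac formula and the counterexample. Section
\ref{sec:fin} gives two financial applications. The a priori estimate and an auxiliary
lemma are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $W$ be a $d'$--dimensional Brownian motion on a complete probability space
$(\Omega,\G,\Prob)$. We write $\mathbb{G}^t=(\G^t_s)_{s\in[0,T]}$ for the augmented
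filtration of $W(\cdot\vee t)-W(t)$, and $\G_s:=\G^0_s$. Gradients and the variable $z$ are
row vectors. The letter $C$ denotes constants that may change from line to line.

\subsection{Pathwise derivatives and functional It\^o's formula}

Put $\|\phi\|_t:=\sup_{s\le t}|\phi(s)|$. A functional $u$ is non--anticipative if
$u(t,\phi)=u(t,\phi(\cdot\wedge t))$. On $[0,T]\times\Lambda$, such a functional is jointly
continuous if and only if it is continuous for the pseudometric
\[
\mathbf d\big((t,\phi),(t',\phi')\big):=|t-t'|+\|\phi(\cdot\wedge t)-\phi'(\cdot\wedge t')\|_T .
\]
For $m\ge0$, let $\mathcal{C}_m$ be the Banach space of continuous non--anticipative
$u:[0,T]\times\Lambda\to\R$ with
\[
\|u\|_{\mathcal{C}_m}:=\sup_{t,\phi}\frac{|u(t,\phi)|}{(1+\|\phi\|_t)^m}<\infty,
\]
and let $\Cpol:=\bigcup_m\mathcal{C}_m$. If $u\in\Cpol$, the map
$(t,\phi)\mapsto(u(\cdot,\phi))_t\in\D$ is continuous, by compactness of $[0,T]$.

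For a non--anticipative functional $\varphi$ of c\`adl\`ag paths, Dupire's derivatives are
\[
\partial_{x_i}\varphi(t,\phi):=\lim_{\epsilon\to0}
\frac{\varphi(t,\phi+\epsilon\mathbf 1_{[t,T]}e_i)-\varphi(t,\phi)}\epsilon,\qquad
\partial_t\varphi(t,\phi):=\lim_{\epsilon\downarrow0}
\frac{\varphi(t+\epsilon,\phi(\cdot\wedge t))-\varphi(t,\phi)}\epsilon,
\]
and $\partial^2_{xx}\varphi$ is obtained by iteration. The space $\mathcal{C}^{1,2}_b$
consists of the restrictions to $[0,T]\times\Lambda$ of the $\mathbf d$--continuous
$\varphi$ for which $\partial_t\varphi$, $\partial_x\varphi$, $\partial^2_{xx}\varphi$ exist
and are bounded and $\mathbf d$--continuous.

\begin{theorem}[Functional It\^o's formula, \cite{Du,CF}]\label{ito}
Let $\varphi\in\mathcal{C}^{1,2}_b$ and let $X$ be a continuous adapted process with
$dX(s)=b(s,X)ds+\sigma(s,X)dW(s)$ on $[t,T]$. Then, on this interval,
\[
d\varphi(s,X)=(\partial_t\varphi+\mathcal{L}\varphi)(s,X)\,ds
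+(\partial_x\varphi\,\sigma)(s,X)\,dW(s).
\]
\end{theorem}

\subsection{Path--dependent PDEs}

For $L_0\ge0$, let $\mathcal{U}^{L_0}_t$ be the set of $\mathbb{G}^t$--progressively
measurable $\R^{d'}$--valued processes $\lambda$ with $|\lambda|\le L_0$. Let
$\Prob^{t,\lambda}$ have density
$\exp(\int_t^T\lambda\,dW-\frac12\int_t^T|\lambda|^2dr)$ with respect to $\Prob$, and set
\[
\underline{\mathcal{E}}^{L_0}_t:=\inf_{\lambda\in\mathcal{U}^{L_0}_t}\E^{\Prob^{t,\lambda}},
\qquad
\overline{\mathcal{E}}^{L_0}_t:=\sup_{\lambda\in\mathcal{U}^{L_0}_t}\E^{\Prob^{t,\lambda}}.
\]
Let $\mathcal{T}^t$ be the set of $[t,T]$--valued stopping times $\tau$ of the canonical
filtration of $\mathcal{C}([t,T];\R^d)$ for which all the sets $\{\tau>s\}$ are open, and let
$\mathcal{T}^t_+:=\{\tau\in\mathcal{T}^t:\tau>t\}$. These stopping times are evaluated along
the forward process $X^{t,\phi}$ of Theorem \ref{forward} below. For $t<T$ and $\ell>0$ the
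exit time
\[
\tau^t_\ell(\psi):=\inf\{s\ge t:|\psi(s)-\psi(t)|\ge\ell\}\wedge(t+\ell)\wedge T
\]
belongs to $\mathcal{T}^t_+$. A functional $\varphi\in\mathcal{C}^{1,2}_b$ belongs to
$\underline{\mathcal{A}}^{L_0}u(t,\phi)$ if, for some $\tau_0\in\mathcal{T}^t_+$,
\[
(\varphi-u)(t,\phi)=\min_{\tau\in\mathcal{T}^t}
\underline{\mathcal{E}}^{L_0}_t\big[(\varphi-u)(\tau\wedge\tau_0,X^{t,\phi})\big].
\]
The set $\overline{\mathcal{A}}^{L_0}u(t,\phi)$ is defined in the same way with $\max$ and
$\overline{\mathcal{E}}^{L_0}_t$.

\begin{definition}\label{visc}
Let $u\in\Cpol$ satisfy $u(T,\cdot)=h$. It is a viscosity subsolution of \eqref{PDKE} if
there is $L_0\ge0$ such that, for all $(t,\phi)\in[0,T)\times\Lambda$ and
$\varphi\in\underline{\mathcal{A}}^{L_0}u(t,\phi)$,
\[
-\partial_t\varphi(t,\phi)-\mathcal{L}\varphi(t,\phi)
-f\big(t,\phi,u(t,\phi),\partial_x\varphi(t,\phi)\sigma(t,\phi),(u(\cdot,\phi))_t\big)\le0 .
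\]
Supersolutions are defined with $\overline{\mathcal{A}}^{L_0}u(t,\phi)$ and the reverse
inequality. A viscosity solution is both a subsolution and a supersolution.
\end{definition}

\begin{remark}
This is the definition of \cite{CDMZ}, which follows \cite{EKTZ}, with polynomial growth
in place of boundedness. The change is needed because $h$ may be unbounded. For bounded
data our solution is bounded.
\end{remark}

\section{The forward--backward delayed system}\label{sec:sys}

\subsection{The forward path--dependent SDE}

The non--anticipative coefficients $b:[0,T]\times\Lambda\to\R^d$ and
$\sigma:[0,T]\times\Lambda\to\R^{d\times d'}$ always satisfy:
\begin{description}
\item[\A1] $b$ and $\sigma$ are continuous;
\item[\A2] $b(t,\cdot)$ and $\sigma(t,\cdot)$ are Lipschitz for $\|\cdot\|_T$, uniformly in $t$.
\end{description}
The following facts are classical, see \cite{Mo} and \cite[Theorem 4]{CDMZ}.

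\begin{theorem}\label{forward}
Let $\chi,\chi'$ be $\G_t$--measurable $\Lambda$--valued random variables with moments of all
orders. The forward equation with initial path $\chi$ on $[0,t]$ has a unique solution
$X^{t,\chi}$ and, for $p\ge2$,
\[
\E\|X^{t,\chi}\|_T^p\le C(1+\E\|\chi\|_t^p),\qquad
\E\|X^{t,\chi}-X^{t,\chi'}\|_T^p\le C\,\E\|\chi-\chi'\|_t^p .
\]
For deterministic $\phi$ the solution is $\mathbb{G}^t$--adapted and unique in law, and
$(t,\phi)\mapsto X^{t,\phi}$ is continuous with values in $L^p(\Omega;\Lambda)$.
\end{theorem}

\subsection{The backward delayed SDE}

Let $\mathcal{S}^p_t$ be the space of continuous $\mathbb{G}^t$--adapted real processes $Y$
on $[0,T]$ with $\sup|Y|\in L^p$. Let $\mathcal{H}^p_t$ be the space of
$\mathbb{G}^t$--progressively measurable $\R^{d'}$--valued processes $Z$ with
$(\int_0^T|Z|^2ds)^{1/2}\in L^p$.

A \emph{lattice seminorm} is a seminorm $N$ on $\D$ such that $N(\eta)\le N(\eta')$ whenever
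$|\eta|\le|\eta'|$. It satisfies $N(\eta)\le N(1)\|\eta\|_\infty$. Examples are $0$, the
multiples of the supremum norm and the multiples of the $L^q(\alpha)$ norms. Our assumptions
on $f:[0,T]\times\Lambda\times\R\times\R^{d'}\times\D\to\R$ and $h:\Lambda\to\R$ are the
following.
\begin{description}
\item[\A3] $f$ and $h$ are continuous, $f$ is non--anticipative and, for some $M,m\ge0$,
\[
|f(t,\phi,0,0,0)|+|h(\phi)|\le M(1+\|\phi\|_T)^m .
\]
\item[\A4] For some $L,L'\ge0$,
\[
|f(t,\phi,y,z,\hat y)-f(t,\phi,y',z',\hat y')|\le L(|y-y'|+|z-z'|)+L'\|\hat y-\hat y'\|_\infty .
\]
\item[\A5] For some $a\in\R$, $K\ge0$, a lattice seminorm $N$ and a probability measure
$\alpha$ on $[-\delta,0]$, and for all $x\ge0$ and $\eta\in\D$,
\[
f(t,\phi,y+x,z,\hat y+\eta)-f(t,\phi,y,z,\hat y)\le ax+N(\eta)+\sqrt K\,\|\eta^-\|_\alpha .
\]
\end{description}

\begin{remark}\label{cases}
Assumption \A5 only names the relevant constants, since \A4 implies it with $a=L$,
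$N=L'\|\cdot\|_\infty$ and $K=0$. Under \eqref{L2} one can take $N=\sqrt K\|\cdot\|_\alpha$.
More generally, under \eqref{L2} one can take any $N$ such that
\[
f(t,\phi,y,z,\hat y+\eta)-f(t,\phi,y,z,\hat y)\le N(\eta)\qquad\text{for all }\eta\ge0,
\]
as is seen by adding $\eta^+$ and then subtracting $\eta^-$. Thus $N=0$ is allowed if $f$
satisfies \eqref{L2} and is nonincreasing in $\hat y$.
\end{remark}

Only $a$ and $N$ enter the threshold. Let $w$ be the unique solution on $[-\delta,\infty)$ of
the Lipschitz delay equation
\begin{equation}\label{w}
w'(t)=-aw(t)-N(w_t^+),\quad t\ge0,\qquad w=1\ \text{on }[-\delta,0].
\end{equation}
Our condition is
\begin{equation}\label{C}
w(T)>0. \tag{C}
\end{equation}
The function $v(t):=e^{at}w(t)$, $t\ge0$, satisfies $v'(t)=-e^{at}N(w_t^+)$ and so is
nonincreasing. Hence, under \eqref{C}, $w>0$ on $[-\delta,T]$ and
\[
0<\kappa:=v(T)\le v\le1\quad\text{on }[0,T].
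\]
We set $p_0:=1$ if $N\le C\|\cdot\|_\alpha$ for some $C$, and $p_0:=1/\kappa$ otherwise.

The next proposition makes \eqref{C} explicit. Its proof follows standard arguments of
oscillation theory, see \cite{GL}.

\begin{proposition}\label{criteria}
$(i)$ Condition \eqref{C} holds if there are $c>0$ and a continuous $y:[0,T]\to(0,\infty)$ with
\[
e^{at}y(t)\ge c+\int_t^Te^{as}N(y_s)ds,\qquad t\in[0,T].
\]
$(ii)$ Put $\mathbf e_\varrho(\theta):=e^{-\varrho\theta}$. Condition \eqref{C} holds for every
$T$ if and only if $a+N(\mathbf e_\varrho)\le\varrho$ for some $\varrho\ge0$.
\end{proposition}

\begin{proof}
$(i)$ Otherwise $w$ has a first zero $T^*\le T$. The maximum $c'>0$ of $w/y$ on $[0,T^*]$ is
attained at some $t_0<T^*$. Since $0\le w\le c'y$ on $[-\delta,T^*]$, we obtain the contradiction
\[
v(t_0)=\int_{t_0}^{T^*}e^{as}N(w_s)ds\le c'\big(e^{at_0}y(t_0)-c\big)<v(t_0).
\]

$(ii)$ If $\varrho$ exists, $y(t)=e^{-\varrho t}$ satisfies
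$y_s\le e^{-\varrho s}\mathbf e_\varrho$. Hence $-(e^{as}y(s))'\ge e^{as}N(y_s)$ and $(i)$ applies.

Conversely, let $w>0$ everywhere. If $a+N(1)\le0$, take $\varrho=0$. Otherwise consider
$q:=-w'/w$, so that $q(t)=a+N(w_t/w(t))$. As long as $q\ge0$ we have $w_t\ge w(t)$ and therefore
$q(t)\ge a+N(1)>0$. By continuity this holds for all $t$, and $w$ is nonincreasing.

We claim that $\varrho:=\liminf_{t\to\infty}q(t)$ is finite. If $N$ vanishes on all functions
that are zero near $0$, then $N(\eta)=N(1)|\eta(0)|$ and $q$ is constant. If not, $N(\zeta)>0$
for some $0\le\zeta\le1$ supported in $[-\delta,-2\ell]$, with $\ell>0$. Then
$N(w_s)\ge N(\zeta)w(t-\ell)$ for $s\in[t,t+\ell]$, and
$v(t)\ge\int_t^{t+\ell}e^{as}N(w_s)ds$ gives $w(t-\ell)\le Cw(t)$. Thus $\int_{t-\ell}^tq\,ds$
is bounded, which proves the claim. For $\varrho'<\varrho$ and large $t$ we have
$w_t/w(t)\ge\mathbf e_{\varrho'}$. So $\varrho\ge a+N(\mathbf e_{\varrho'})$, and we let
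$\varrho'\uparrow\varrho$.
\end{proof}

A progressively measurable random generator $F(\omega,s,y,z,\hat y)$ is called
\emph{admissible} if it satisfies \A4 and \A5 with $\omega$ in place of $\phi$. The following
a priori estimate is the main tool of the paper. It is proved in the Appendix.

\begin{proposition}\label{apriori}
Assume \eqref{C}. Let $p>p_0$ and $t\in[0,T]$, and let $F$ be admissible. Suppose that
$(Y^i,Z^i)\in\mathcal{S}^p_0\times\mathcal{H}^p_0$, $i=1,2$, satisfy
\[
Y^i(s)=\xi^i+\int_s^T\big(F(r,Y^i(r),Z^i(r),Y^i_r)+g^i(r)\big)dr-\int_s^TZ^i(r)dW(r),
\qquad s\in[t,T],
\]
where the $g^i$ are progressively measurable and
$\Xi:=|\xi^1-\xi^2|+\int_t^T|g^1-g^2|dr\in L^p$. Put $U:=(Y^1-Y^2)/w$.

$(i)$ If $t=0$, then $|U(0)|\le C\|\Xi\|_{L^p}$. If moreover $\xi^1\le\xi^2$ and $g^1\le g^2$,
then $U(0)\le0$.

$(ii)$ If $t>0$, then a.s.
\[
|U(t)|\le(1-\kappa)\sup_{[0,t]}|U|+C\Big(\int_{-\delta}^tU(r)^2dr\Big)^{1/2}
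+C\,\E[\Xi^p|\G_t]^{1/p}.
\]
The constant $C$ depends only on $p,T,\delta,L,a,N,K,\alpha$.
\end{proposition}

We will combine this estimate with the following form of Gronwall's lemma.

\begin{lemma}\label{gronwall}
Let $U$ be a continuous function with $|U(0)|\le\Theta$ and
\[
|U(s)|\le(1-\kappa)\sup_{[0,s]}|U|+C\Big(\int_{-\delta}^sU(r)^2dr\Big)^{1/2}+\Theta,
\qquad 0<s\le t,
\]
where $t\le T$. Then $\sup_{[0,t]}|U|\le C'\Theta$, with $C'$ depending only on
$C,\kappa,\delta,T$.
\end{lemma}

\begin{proof}
The right side is nondecreasing in $s$. Hence $U^*(s):=\sup_{[0,s]}|U|$ satisfies
$\kappa U^*(s)\le(1+C\sqrt\delta)\Theta+C(\int_0^sU^*(r)^2dr)^{1/2}$. Square this inequality
and apply Gronwall's lemma.
\end{proof}

\begin{theorem}\label{bsde}
Assume \eqref{C}. Let $p>p_0$, let $F$ be admissible and let $\xi$ be $\G_T$--measurable, with
$|\xi|+\int_0^T|F(s,0,0,0)|ds\in L^p$. Then the equation
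\[
Y(s)=\xi+\int_s^TF(r,Y(r),Z(r),Y_r)dr-\int_s^TZ(r)dW(r),\qquad s\in[0,T],
\]
has a unique solution in $\mathcal{S}^p_0\times\mathcal{H}^p_0$, and $Y(0)$ is a nondecreasing
function of $\xi$.
\end{theorem}

\begin{proof}
Consider two pairs as in Proposition \ref{apriori}, with $t=0$. Apply the proposition at every
starting time, with an exponent $p_1\in(p_0,p)$. By continuity, Lemma \ref{gronwall} applies to
almost every path, with $\Theta=C\sup_s\E[\Xi^{p_1}|\G_s]^{1/p_1}$. Doob's inequality then gives
\begin{equation}\label{stab}
\big\|\sup|Y^1-Y^2|\big\|_{L^p}\le C\|\Xi\|_{L^p}.
\end{equation}
This proves the uniqueness of $Y$, and so of its martingale part. Monotonicity is Proposition
\ref{apriori}$(i)$.

Fix the constants in \A4 and \A5. For $\nu\in[0,1]$ the generator $F(s,y,z,\nu\hat y)$ is
admissible with the same constants. Call $\nu$ good if the equation with this generator is
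solvable for all $(\xi,F)$ as in the statement. The value $\nu=0$ is good by the $L^p$
existence theorem for Lipschitz BSDEs without delay \cite{BDHPS}. Let $\nu$ be good and
$0<\epsilon\le1-\nu$. For $V\in\mathcal{S}^p_0$ we can solve the equation with generator
$F(s,y,z,\nu\hat y+\epsilon V_s)$; call $\mathcal{J}V$ the first component of the solution.
Changing $V^1$ into $V^2$ changes the generator by at most $\epsilon L'\sup|V^1-V^2|$. By
\eqref{stab}, $\mathcal{J}$ is a contraction of $\mathcal{S}^p_0$ as soon as
$C\epsilon L'T<1$. Its fixed point shows that $\nu+\epsilon$ is good. Since $C$ does not depend
on $\nu$, we reach $\nu=1$ in finitely many steps.
\end{proof}

\section{Path--dependent PDE -- proof of the main theorem}\label{sec:pde}

Our main result is the following.

\begin{theorem}[Existence, uniqueness and optimality]\label{main}
Assume \A1 and \A2. Let $a\in\R$, let $N$ be a lattice seminorm and let $w$ solve \eqref{w}.

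$(a)$ Suppose that $w(T)>0$. For all $f,h$ satisfying \A3--\A5, whatever the values of
$L,L',K$ and $\alpha$, equation \eqref{PDKE} has exactly one viscosity solution. It belongs to
$\mathcal{C}_m$ and is given by $u(t,\phi)=Y^{t,\phi}(t)$.

$(b)$ Suppose that $w(T)\le0$. The generator $f^*(y,\hat y):=ay+N(\hat y^+)$ satisfies
\A3--\A5 with $K=0$. With this generator, \eqref{PDKE} has no viscosity solution for
$h\equiv1$, and it has at least two for $h\equiv w(T)$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $L,K,\alpha$, and consider the data satisfying \A3 and \eqref{L2}, with $f$
$L$--Lipschitz in $(y,z)$. Existence for all these data and uniqueness for all these data are
each equivalent to $w(T)>0$, where $w$ solves \eqref{w-intro}. They hold for all $T$ and all
$\alpha$ if and only if \eqref{1/e} holds. If $\|\cdot\|_\alpha$ is replaced by
$\|\cdot\|_\infty$ in \eqref{L2}, they hold for all $T$ if and only if \eqref{1/e} holds.
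\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $a=L$ and $N=\sqrt K\|\cdot\|_\alpha$ or
$N=\sqrt K\|\cdot\|_\infty$. In each case $f^*$ belongs to the class considered. For
$\varrho\ge0$ we have $N(\mathbf e_\varrho)\le\sqrt Ke^{\varrho\delta}$, with equality for the
supremum norm and for the Dirac mass at $-\delta$. Since
$\max_{\varrho\ge0}(\varrho-L)e^{-\varrho\delta}=e^{-1-L\delta}/\delta$, Proposition
\ref{criteria}$(ii)$ concludes the proof.
\end{proof}

\begin{remark}
Condition \eqref{old}, with $\delta\le T$, implies \eqref{1/e} with a factor $23$ to spare.
Indeed, put $x=L^2\delta/\gamma$. Then $2L\delta\le\gamma\delta+x$, and \eqref{old} gives
\[
K\delta^2e^{2L\delta}<\frac{xe^{-5x}}{290}\le\frac1{1450\,e}<\frac1{(23e)^2}.
\]
Moreover, for fixed positive $K,L,\delta$, condition \eqref{old} fails when $T$ is large.
Note also that part $(b)$ concerns the whole class of generators: a particular equation may
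still be solvable when $w(T)\le0$.
\end{remark}

To prove Theorem \ref{main} we use an intermediate notion. We say that $u\in\Cpol$ is a
\emph{probabilistic solution} of \eqref{PDKE} if, for every $(t,\phi)$, the process
$Y^{t,\phi}:=u(\cdot,X^{t,\phi})$ satisfies the backward equation in \eqref{FBSDE} on $[t,T]$
with some $Z^{t,\phi}\in\bigcap_{p}\mathcal{H}^p_t$. In that case $u(T,\cdot)=h$, and the
condition on $Y^{t,\phi}$ in \eqref{past} holds because $u$ is non--anticipative.

We need two facts about equations without delay. The first is
\cite[Theorems 16 and 18]{CDMZ}, and the second is a form of the optimal stopping argument of
\cite{EKTZ,RTZ}. Short proofs are included in the Appendix.

\begin{lemma}\label{nodelay}
$(i)$ If \A3 and \A4 hold and $f$ does not depend on $\hat y$, then \eqref{PDKE} has a
probabilistic solution in $\mathcal{C}_m$.

$(ii)$ Let $\Psi\in\Cpol$ and $L_0\ge0$, and suppose that
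$\Psi(t,\phi)>\overline{\mathcal{E}}^{L_0}_t[\Psi(T,X^{t,\phi})]$. Then there is
$(s,\psi)\in[t,T)\times\Lambda$ such that
$\Psi(s,\psi)\ge\overline{\mathcal{E}}^{L_0}_s[\Psi(\tau,X^{s,\psi})]$ for every
$\mathbb{G}^s$--stopping time $\tau$ with values in $[s,T]$.
\end{lemma}

\begin{theorem}[Feynman--Kac formula]\label{FK}
Assume \A1--\A5 and \eqref{C}, and let $p>p_0$. There is a unique family
$(Y^{t,\phi},Z^{t,\phi})\in\mathcal{S}^p_t\times\mathcal{H}^p_t$, indexed by
$(t,\phi)\in[0,T]\times\Lambda$, which solves \eqref{FBSDE}--\eqref{past}. The functional
$u(t,\phi):=Y^{t,\phi}(t)$ belongs to $\mathcal{C}_m$ and is the unique probabilistic solution.
In particular
\[
Y^{t,\phi}(s)=u(s,X^{t,\phi}),\qquad s\in[0,T],\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
\step{I} \emph{Uniqueness.} Take two families and fix $\phi$. For each of them,
$s\mapsto Y^{s,\phi}(s)=Y^{T,\phi}(s)$ is deterministic and continuous. By \eqref{past} and
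Proposition \ref{apriori}, applied to $Y^{s,\phi}$ at time $s$, the difference of these two
functions divided by $w$ satisfies the hypotheses of Lemma \ref{gronwall} with $\Theta=0$.
So the two processes $Y^{t,\phi}$ agree on $[0,t]$. We now apply Proposition \ref{apriori} to
them at every starting time in $[t,T]$, and Lemma \ref{gronwall} pathwise. They agree on
$[0,T]$, and then so do the processes $Z^{t,\phi}$. A probabilistic solution gives such a
family, so there is at most one.

\step{II} \emph{Existence.} It suffices to find a probabilistic solution in $\mathcal{C}_m$.
Fix all the constants in \A3--\A5 except $M$. Call $\nu\in[0,1]$ good if, for all $f,h$ with
these constants, the equation with generator $f(t,\phi,y,z,\nu\hat y)$ has a probabilistic
solution in $\mathcal{C}_m$. By Lemma \ref{nodelay}$(i)$, $0$ is good.

Let $\nu$ be good, $0<\epsilon\le1-\nu$ and $V\in\mathcal{C}_m$. The generator
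$f(t,\phi,y,z,\hat y+\epsilon(V(\cdot,\phi))_t)$ satisfies \A3--\A5 with the same constants,
except $M$. Hence the equation with generator
$f(t,\phi,y,z,\nu\hat y+\epsilon(V(\cdot,\phi))_t)$ has a unique probabilistic solution
$\mathcal{J}V\in\mathcal{C}_m$. Given $V^1,V^2$ and $(t,\phi)$, put
\[
U(s):=(\mathcal{J}V^1-\mathcal{J}V^2)(s,\phi)/w(s).
\]
For each $s\le t$, apply Proposition \ref{apriori} at time $s$ to the processes
$\mathcal{J}V^i(\cdot,X^{s,\phi})$, whose difference is $wU$ on $[0,s]$. Here
\[
\Xi\le\epsilon L'T\,\|V^1-V^2\|_{\mathcal{C}_m}(1+\|X^{s,\phi}\|_T)^m,
\]
and the right side is independent of $\G_s$. Theorem \ref{forward} and Lemma \ref{gronwall} give
\[
|U(t)|\le C\epsilon\,\|V^1-V^2\|_{\mathcal{C}_m}(1+\|\phi\|_t)^m,
\]
with $C$ independent of $\nu$ and $M$. So $\mathcal{J}$ is a contraction of $\mathcal{C}_m$ for
all $\epsilon$ below a fixed bound, and its fixed point shows that $\nu+\epsilon$ is good.
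It follows that $1$ is good.
\end{proof}

The next theorem does not use \A5 or \eqref{C}. Its proof combines the approximation of the
BSDE by regular supersolutions, as in \cite{EKTZ}, with affine test functions and the
martingale representation for a degenerate diffusion, as in \cite{RTZ}.

\begin{theorem}\label{equiv}
Under \A1--\A4, a functional $u\in\Cpol$ is a viscosity solution of \eqref{PDKE} if and only if
it is a probabilistic solution.
\end{theorem}

\begin{proof}
Put $F(t,\phi,z):=f(t,\phi,u(t,\phi),z,(u(\cdot,\phi))_t)$. This function is continuous,
non--anticipative and $L$--Lipschitz in $z$, and $F(\cdot,\cdot,0)\in\Cpol$.

\step{I} Let $u$ be a probabilistic solution, let $t<T$, and let
$\varphi\in\underline{\mathcal{A}}^Lu(t,\phi)$, with associated time $\tau_0$. Write
$X=X^{t,\phi}$ and $Z=Z^{t,\phi}$. Suppose that
$G:=\partial_t\varphi+\mathcal{L}\varphi+F(\cdot,\cdot,\partial_x\varphi\,\sigma)$ is negative at
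$(t,\phi)$. For small $\ell$ we then have $G(r,X)<0$ for $t\le r\le\tau:=\tau^t_\ell\wedge\tau_0$.
Put $\bar Z(r):=(\partial_x\varphi\,\sigma)(r,X)-Z(r)$ and choose $\lambda\in\mathcal{U}^L_t$ with
$F(r,X,Z+\bar Z)-F(r,X,Z)=\bar Z\lambda$. By Theorem \ref{ito},
\[
d(\varphi-u)(r,X)=G(r,X)dr+\bar Z(r)\big(dW(r)-\lambda(r)dr\big).
\]
Since $\tau>t$, we get $\E^{\Prob^{t,\lambda}}[(\varphi-u)(\tau,X)]<(\varphi-u)(t,\phi)$, which
contradicts the choice of $\varphi$. So $u$ is a subsolution. The proof that it is a
supersolution is symmetric.

\step{II} Conversely, let $u$ be a subsolution, with constant $L_0$. Fix $(t,\phi)$ with $t<T$,
write $X=X^{t,\phi}$, and let $(\mathcal{Y},\mathcal{Z})$ solve the BSDE without delay
\[
\mathcal{Y}(s)=h(X)+\int_s^TF(r,X,\mathcal{Z}(r))dr-\int_s^T\mathcal{Z}(r)dW(r),\qquad s\in[t,T].
\]
We will show that $u(t,\phi)\le\mathcal{Y}(t)$. We first approximate $\mathcal{Z}$.

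Uniqueness in law for $X$ implies the predictable representation property
\cite[Theorem III.4.29]{JS}: every square integrable function of $X$ is the sum of a constant
and an integral $\int_t^T(\zeta\sigma)(r,X)dW(r)$, where $\zeta$ is a predictable
$\R^d$--valued functional and $\E\int_t^T|\zeta\sigma|^2(r,X)dr<\infty$. Now $\mathcal{Z}$ is the
$\mathcal{H}^2_t$--limit of the Picard iterates, where $\mathcal{Z}^0=0$ and $\mathcal{Z}^{n+1}$ is
the integrand that represents $h(X)+\int_t^TF(r,X,\mathcal{Z}^n(r))dr$. By induction, each
iterate has the form $(\zeta\sigma)(\cdot,X)$. Truncate $\zeta$ and approximate it in $L^2$ of the
finite measure $|\sigma(r,X)|^2dr\,d\Prob$. We find that $\mathcal{Z}$ is an
$\mathcal{H}^2_t$--limit of processes $(\zeta\sigma)(\cdot,X)$ with
\[
\zeta(r,\psi)=\sum_{i=0}^{n-1}\zeta_i(\psi)\mathbf 1_{[s_i,s_{i+1})}(r),\qquad
t=s_0<\dots<s_n=T,
\]
where $\zeta_i$ is a bounded continuous function of $\psi(\cdot\wedge s_i)$.

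\step{III} Suppose that $u(t,\phi)>\mathcal{Y}(t)$. Put
$H(r,\psi,\beta):=\langle\beta,b(r,\psi)\rangle+F(r,\psi,\beta\sigma(r,\psi))$. For $\zeta$ as
above and $\epsilon>0$, define $\Phi\in\Cpol$ by
\[
\Phi(s,\psi):=\mathcal{Y}(t)
+\sum_i\big\langle\zeta_i(\psi),\psi(s\wedge s_{i+1})-\psi(s\wedge s_i)\big\rangle
-\int_t^{s\vee t}\big(H(r,\psi,\zeta(r,\psi))+\epsilon\big)dr,
\]
and let $\Psi:=u-\Phi$. Then $\Psi(t,\phi)=u(t,\phi)-\mathcal{Y}(t)>0$, while
\[
\Psi(T,X)=\epsilon(T-t)+\int_t^T(\mathcal{Z}-\zeta\sigma)dW
-\int_t^T\big(F(r,X,\mathcal{Z})-F(r,X,\zeta\sigma)\big)dr
\]
can be made arbitrarily small in $L^2$. The densities of the measures $\Prob^{t,\lambda}$,
$\lambda\in\mathcal{U}^{L_0}_t$, are bounded in $L^2$. So we can fix $\zeta$ and $\epsilon$ for
which Lemma \ref{nodelay}$(ii)$ applies. Let $(s,\psi)$ be the point it provides. Let $i$ be such
that $s\in[s_i,s_{i+1})$, and put $\beta:=\zeta_i(\psi)$ and $X':=X^{s,\psi}$.

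Take a smooth compactly supported map $\vartheta:\R^d\to\R^d$ equal to the identity on the unit
ball, and define $\varphi\in\mathcal{C}^{1,2}_b$ by
\[
\varphi(r,\chi):=\big\langle\beta,\vartheta(\chi(r)-\psi(s))\big\rangle
-\big(H(s,\psi,\beta)+\epsilon/2\big)(r-s).
\]
Choose $\ell<\min\{1,s_{i+1}-s\}$ so small that $H(r,X',\beta)\ge H(s,\psi,\beta)-\epsilon/2$ for
$s\le r\le\tau^s_\ell$. For such $r$ we have $\Phi(r,X')-\Phi(s,\psi)\le\varphi(r,X')$.
Consequently, for every $\tau\in\mathcal{T}^s$,
\[
\overline{\mathcal{E}}^{L_0}_s\big[(u-\varphi)(\tau\wedge\tau^s_\ell,X')\big]
\le\overline{\mathcal{E}}^{L_0}_s\big[\Psi(\tau\wedge\tau^s_\ell,X')\big]+\Phi(s,\psi)
\le u(s,\psi)=(u-\varphi)(s,\psi),
\]
with equality for $\tau\equiv s$. Thus $\varphi\in\underline{\mathcal{A}}^{L_0}u(s,\psi)$. The
subsolution inequality for $\varphi$ at $(s,\psi)$ reads $\epsilon/2\le0$, a contradiction.

Hence $u(t,\phi)\le\mathcal{Y}(t)$. If $u$ is also a supersolution, the same argument applied to
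$-u$, $-h$ and $-F(t,\phi,-z)$ gives equality. So $u$ is the probabilistic solution of the
equation with generator $F$, which exists by Lemma \ref{nodelay}$(i)$. By the definition of $F$,
$u$ is a probabilistic solution of \eqref{PDKE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part $(a)$ follows from Theorems \ref{FK} and \ref{equiv}.

For $(b)$, the assumptions on $f^*$ follow from $|N((\hat y+\eta)^+)-N(\hat y^+)|\le N(\eta)$.
Suppose that $u$ is a viscosity solution for $h\equiv1$. By Theorem \ref{equiv},
$Y:=u(\cdot,X^{0,0})$ solves the backward equation. Put $y(t):=\E Y(t)$. The map
$\eta\mapsto N(\eta^+)$ is convex and continuous, so Jensen's inequality gives
\[
e^{at}y(t)=e^{aT}+\int_t^Te^{as}\,\E N(Y_s^+)ds\ge e^{aT}+\int_t^Te^{as}N(y_s^+)ds .
\]
In particular $y>0$, and Proposition \ref{criteria}$(i)$ yields $w(T)>0$, a contradiction.

If $h\equiv w(T)\le0$, then $u_1(t,\phi):=w(t)$ and $u_2(t,\phi):=w(T)e^{a(T-t)}$ are both
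probabilistic solutions, with $Z=0$. They are viscosity solutions by Theorem \ref{equiv}, and
$u_1(0,\phi)=1>u_2(0,\phi)$.
\end{proof}

We finally show that $\|\eta^-\|_\alpha$ cannot be replaced by $\|\eta^-\|_\infty$ in \A5, even
when $a=0$ and $N=0$, so that $w\equiv1$.

\begin{proposition}\label{counter}
Let $d=d'=1$, $b=0$, $\sigma=1$ and $T=\delta=2$. There are $f$ and $h$ satisfying \A3 with
$m=0$ and \A4, such that $f$ is independent of $(y,z)$ and nonincreasing in $\hat y$, and
\eqref{PDKE} has no viscosity solution in $\Cpol$.
\end{proposition}

\begin{proof}
\step{I} \emph{The data.} Let $t_i:=1-2^{-i}$, $i\ge0$. For $\phi\in\Lambda$ put $q_0:=-2$,
$M_0:=1$ and, for $i\ge1$,
\[
q_i:=1+3(-1)^i(-1-q_{i-1})^+\sin\big(\phi(t_i)-\phi(t_{i-1})\big),\qquad M_i:=q_1\cdots q_i .
\]
By induction $q_i\in[-2,4]$. Let $i^*$ be the first index with $q_i\ge-1$. The inequality
$q_i<-1$, $i\ge1$, requires $|\phi(t_i)-\phi(t_{i-1})|>2/3$. So $i^*$ is finite and locally
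bounded in $\phi$. Also $q_i=1$ for $i>i^*$. Therefore $M_\infty:=M_{i^*}$, $\inf_iM_i$ and
$\sup_iM_i$ are continuous functions of $\phi|_{[0,1]}$.

For a bounded sequence $x=(x_i)_{i\ge0}$, let $\Pi(\phi,x)$ be the point of
$[\inf_ix_i,\sup_ix_i]$ nearest to $-M_\infty(\phi)/8$. It is nondecreasing and
$1$--Lipschitz in $x$ for the supremum norm, and $\Pi(\phi,0)=0$. Let $f:=0$ for $t\le1$ and
\[
f(t,\phi,\hat y):=-16(t-1)\,\Pi\big(\phi,(\hat y(t_i-t))_i\big)\ \text{ for }t\ge1,\qquad
h(\phi):=M_\infty(\phi)+8\,\Pi\big(\phi,(M_i(\phi))_i\big).
\]
The stated properties of $f$ are clear, and $h$ is continuous. If $i^*=1$, then $|h|\le12$. If
$i^*\ge2$, then $M_{i^*-1}$ and $M_{i^*-2}$ have opposite signs, and
$|M_\infty|\le4|M_{i^*-1}|\le8|M_{i^*-2}|$. So $-M_\infty/8$ lies between them and $h=0$.
Hence $h$ is bounded.

\step{II} \emph{Nonexistence.} Let $u\in\Cpol$ be a viscosity solution and $Y:=u(\cdot,W)$. By
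Theorem \ref{equiv}, $Y$ is a martingale on $[0,1]$ and $Y(1)=h(W)-8\,\Pi(W,(Y(t_i))_i)$. The
sequence $M_i(W)$ is a $(\G_{t_i})$--martingale. It is uniformly integrable, because
$|M_i|\le2^{i^*+1}$ and $\Prob(i^*>i)\le2\exp(-2^{i+1}/9)$. Thus $D_i:=Y(t_i)-M_i(W)$ is a
uniformly integrable martingale, with limit
\begin{equation}\label{Dinf}
D_\infty=8\big[\Pi(W,(M_i(W))_i)-\Pi(W,(Y(t_i))_i)\big].
\end{equation}
Suppose that there is a first index $i$ for which $D_i$ is not a.s.\ zero, and that
$\Prob(D_i>0)>0$; the other sign is treated in the same way. Apply optional stopping at the
first $j>i$ with $D_j\le D_i/2$. This time cannot be a.s.\ finite on $\{D_i>0\}$. So, with
positive probability, $D_j\ge0$ for all $j\ge0$ and $D_\infty>0$. This contradicts \eqref{Dinf},
since $\Pi$ is nondecreasing.

Therefore $D\equiv0$. By continuity and the full support of Wiener measure,
$u(t_i,\phi)=M_i(\phi)$ whenever $\phi(0)=0$. Let $\phi_n$ interpolate linearly the values
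$0,\pi/2,0,\pi/2,\dots$ at $t_0,\dots,t_n$ and stay constant afterwards. Then
$q_1=\dots=q_n=-2$, so $|u(t_n,\phi_n)|=2^n$ while $\|\phi_n\|_T\le\pi/2$. This contradicts
$u\in\Cpol$.
\end{proof}

\section{Financial applications}\label{sec:fin}

\subsection{Hedging with withdrawals tied to a running maximum}

Consider a Black--Scholes market with interest rate $r\ge0$ and stock
$dS=S(\mu\,dt+\varsigma\,dW)$, $\varsigma>0$. An investor with wealth $Y$ holds the amount $\pi$
in the stock. She withdraws money at the rate $k\|Y_t^+\|_\infty$, $k>0$, which is proportional
to her highest wealth over the last $\delta$ units of time. With $Z=\varsigma\pi$, replication of
a claim $h(S)$ leads to the generator
\[
f(y,z,\hat y)=-ry-\frac{\mu-r}\varsigma\,z+k\|\hat y^+\|_\infty .
\]
It satisfies \eqref{L2} for no $\alpha$, but it satisfies \A5 with $a=-r$ and
$N=k\|\cdot\|_\infty$.

If $w(T)>0$, every continuous claim of polynomial growth has a unique replicating portfolio
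with moments of all orders. Its value is $u(t,S)$, where $u$ is the unique viscosity solution of
\eqref{PDKE}. If $w(T)\le0$, the claim $h\equiv1$ has no such portfolio: repeat the proof of
Theorem \ref{main}$(b)$ under the risk--neutral measure. When $r\delta\le1$, Proposition
\ref{criteria}$(ii)$ shows that the first case occurs for all maturities if and only if
$k\delta\le e^{r\delta-1}$.

\subsection{Risk measures via $g$--expectations}

The $g$--expectation with memory studied in \cite[Section 5.2]{CDMZ} has, after a change of
notation, the generator
\[
f(z,\hat y)=g_1\Big(\frac1\delta\int_{-\delta}^0\hat y(\theta)d\theta\Big)\,g_2(z),
\]
with $g_1,g_2$ bounded and Lipschitz. Let $k:=\mathrm{Lip}(g_1)\sup|g_2|$ and let $\alpha$ be
uniform. Then \A5 holds with $a=0$ and $N(\eta)=k\int|\eta|d\alpha$, and $p_0=1$. By Proposition
\ref{criteria}$(ii)$, condition \eqref{C} holds for every horizon when
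\[
k\delta\le\max_{x>0}\frac{x^2}{e^x-1}=0.647\ldots
\]
If $g_1$ is nonincreasing and $g_2\ge0$, we can take $N=0$ by Remark \ref{cases}, and no
restriction remains. In both cases Theorem \ref{bsde} defines the $g$--expectation $Y(0)$ of every
square integrable position and shows that it is monotone. For positions $h(X)$ with $h$ as in
\A3, it is given by the unique viscosity solution of \eqref{PDKE}.

\section{Appendix: Proofs of Proposition \protect\ref{apriori} and Lemma \protect\ref{nodelay}}

\begin{proof}[Proof of Proposition \ref{apriori}]
The case $t=T$ is trivial, so let $t<T$. Write $Y,Z,g$ for the differences $Y^1-Y^2$,
$Z^1-Z^2$, $g^1-g^2$.

\step{I} \emph{Linearization.} Let $\mathcal{M}$ be the set of signed measures $\mu$ on
$[-\delta,0]$ with $\int\eta\,d\mu\le N(\eta)$ for all $\eta\in\D$. It is convex, symmetric,
weak$^*$ compact and metrizable. Since $N$ is a lattice seminorm,
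\begin{equation}\label{variation}
\int|\eta|\,d|\mu|=\sup_{|\zeta|\le|\eta|}\int\zeta\,d\mu\le N(\eta),\qquad
\mu\in\mathcal{M},\ \eta\in\D .
\end{equation}
By the Hahn--Banach theorem, $N(\eta)=\max_{\mu\in\mathcal{M}}\int\eta\,d\mu$. The measurable
maximum theorem \cite[Theorem 18.19]{AB} provides a maximizer $\mu^\eta$ which is a Borel
function of $\eta$.

Fix $(\omega,s)$ and put $\eta=Y_s$. By \A5, used with $\eta$ and with $-\eta$, an increment
$F(s,y,z,\hat y+\eta)-F(s,y,z,\hat y)$ can be written as
\[
\vartheta\big(N(\eta)+\sqrt K\|\eta^-\|_\alpha\big)
-(1-\vartheta)\big(N(\eta)+\sqrt K\|\eta^+\|_\alpha\big),\qquad\vartheta\in[0,1].
\]
It therefore equals $\int\eta\,d\mu_s-\int\eta\rho_s\,d\alpha$, where
\[
\mu_s:=(2\vartheta-1)\mu^\eta\in\mathcal{M},\qquad
\rho_s:=\sqrt K\Big(\vartheta\frac{\eta^-}{\|\eta^-\|_\alpha}
+(1-\vartheta)\frac{\eta^+}{\|\eta^+\|_\alpha}\Big),
\]
and a fraction with zero denominator is read as $0$. Note that $\rho_s\ge0$ and
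$\|\rho_s\|_\alpha\le\sqrt K$. Treating $y$ and $z$ by difference quotients, we obtain
progressively measurable coefficients such that
\[
F(s,Y^1(s),Z^1(s),Y^1_s)-F(s,Y^2(s),Z^2(s),Y^2_s)
=c(s)Y(s)+Z(s)\lambda(s)+\int Y_s\,d\mu_s-\int Y_s\rho_s\,d\alpha,
\]
with $c\le a$, $|c|\le L\vee|a|$ and $|\lambda|\le L$. Let $\Q$ have density
$\exp(\int_t^T\lambda\,dW-\frac12\int_t^T|\lambda|^2ds)$. The conditional moments of this density
given $\G_t$ are bounded. By the H\"older and Burkholder--Davis--Gundy inequalities,
$\int_t^\cdot Z(dW-\lambda\,ds)$ is a $\Q$--martingale.

Define two random measures on $\{(s,r):t\le s\le T,\ -\delta\le r\le s\}$ by
\begin{align*}
\int\psi\,d\mathsf P&:=\int_t^Te^{as}\int\psi(s,s+\theta)\,w(s+\theta)\,|\mu_s|(d\theta)\,ds,\\
\int\psi\,d\mathsf R&:=\int_t^Te^{as}\Big[(c(s)-a)w(s)\psi(s,s)
+\int\psi(s,s+\theta)\,w(s+\theta)\,(\mu_s-\rho_s\alpha)(d\theta)\Big]ds .
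\end{align*}
Then $\mathsf R\le\mathsf P$, and the total variation of $\mathsf R$ is at most $C$. By
\eqref{variation} and \eqref{w}, for $t\le s\le s'\le T$,
\begin{equation}\label{mass}
\mathsf P([s,s')\times\R)\le\int_s^{s'}e^{ar}N(w_r)dr=v(s)-v(s').
\end{equation}
Since $e^{as}Y(s)=v(s)U(s)$, the equation for $Y$ gives
\begin{equation}\label{lin}
v(s)U(s)=\E^\Q\Big[v(s')U(s')+\int U(r)\,\mathsf R([s,s')\times dr)
+\int_s^{s'}e^{ar}g(r)dr\,\Big|\,\G_s\Big].
\end{equation}

\step{II} \emph{Discretization.} Let $t_i:=t+i(T-t)/n$, $v_i:=v(t_i)$, $y_i:=v_iU(t_i)$ and
$\E_i:=\E^\Q[\,\cdot\,|\G_{t_i}]$. Thus $v_n=\kappa$. Summation indices below stay in
$\{0,\dots,n-1\}$. Put $I_i:=[t_i,t_{i+1})$. If $t>0$, let $J_i:=I_i$ and $J_-:=[-\delta,t)$. If
$t=0$, let $J_0:=[-\delta,t_1)$, $J_i:=I_i$ for $i\ge1$, and $J_-:=\emptyset$. For $i\le l$ set
\[
R_{li}:=\frac{\mathsf R(I_l\times J_i)}{v_i},\qquad
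P_{li}:=\frac{\mathsf P(I_l\times J_i)}{v_i},\qquad
P_{l,-}:=\mathsf P(I_l\times J_-).
\]
These random variables are bounded, $R_{li}\le P_{li}$, and \eqref{mass} becomes
\begin{equation}\label{row}
P_{l,-}+\sum_{i\le l}v_iP_{li}\le v_l-v_{l+1}.
\end{equation}
Let $\omega_n$ be the modulus of continuity of $U$ at $(T-t)/n$. Since $U$ is constant on
$[-\delta,0]$, we have $|U-U(t_i)|\le\omega_n$ on $J_i$. So \eqref{lin} becomes
\begin{equation}\label{disc}
y_l=\E_l\Big[y_{l+1}+\sum_{i\le l}R_{li}y_i+G_l\Big],\qquad
G_l=\int_{I_l}e^{as}g(s)ds+\int_{J_-}U(r)\,\mathsf R(I_l\times dr)+\varepsilon_l,
\end{equation}
with $\sum_l|\varepsilon_l|\le C\omega_n$.

\step{III} \emph{A positive adjoint.} We construct, by backward induction,
$\G_{t_i}$--measurable variables $\gamma_i\in(0,1/\kappa]$, $0\le i<n$, such that
\begin{equation}\label{gamma}
\gamma_i(1-\pi_i)=1,\qquad\pi_i:=\E_i\sum_{l\ge i}R_{li}\Gamma_{i+1,l},
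\qquad\Gamma_{j,l}:=\gamma_j\cdots\gamma_l .
\end{equation}
Empty products equal $1$. Suppose that $\gamma_i$ has been constructed for all $i\ge j$, where
$0\le j\le n$. For $i\ge j$, \eqref{gamma} gives the adjoint equation
\begin{equation}\label{adj}
\Gamma_{j,i}-\Gamma_{j,i-1}=\Gamma_{j,i}\pi_i=\E_i\sum_{l\ge i}R_{li}\Gamma_{j,l}.
\end{equation}
As the $\Gamma_{j,l}$ are positive, the right side is at most
$D_{j,i}:=\E_i\sum_{l\ge i}P_{li}\Gamma_{j,l}\ge0$. Hence
\begin{equation}\label{dom}
\Gamma_{j,l}\le1+\sum_{i=j}^lD_{j,i}.
\end{equation}
Multiply \eqref{row} by $\Gamma_{j,l}$, use \eqref{dom} on the right, and sum over $l\ge j$. This
gives the pathwise inequality
\begin{equation}\label{key}
\sum_{l\ge j}\Gamma_{j,l}\Big(P_{l,-}+\sum_{i\le l}v_iP_{li}\Big)
\le v_j-\kappa+\sum_{i\ge j}(v_i-\kappa)D_{j,i}.
\end{equation}
Now apply $\E_j$. The terms with $i\ge j$ on the left contribute $\sum_{i\ge j}v_i\E_jD_{j,i}$,
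which also appears on the right. After cancellation,
\begin{equation}\label{key2}
\E_j\sum_{l\ge j}\Gamma_{j,l}\Big(P_{l,-}+\sum_{i<j}v_iP_{li}\Big)
+\kappa\,\E_j\sum_{i\ge j}D_{j,i}\le v_j-\kappa .
\end{equation}
If $j\ge1$, then \eqref{row} with $l=j-1$ and \eqref{key2} yield
\[
v_{j-1}\pi_{j-1}\le\E_{j-1}\Big[v_{j-1}P_{j-1,j-1}+\sum_{l\ge j}\Gamma_{j,l}v_{j-1}P_{l,j-1}\Big]
\le(v_{j-1}-v_j)+(v_j-\kappa).
\]
Since $v_{j-1}\le1$, we get $\pi_{j-1}\le1-\kappa$. So $\gamma_{j-1}:=1/(1-\pi_{j-1})$ belongs to
$(0,1/\kappa]$, and the induction is complete.

Put $\Gamma^*_j:=\max_{j-1\le l<n}\Gamma_{j,l}$. From \eqref{dom}, \eqref{key2} and $v\le1$ we
also obtain
\begin{equation}\label{first}
\E_j\Gamma^*_j\le1/\kappa,\qquad \E_0\sum_l\Gamma_{0,l}P_{l,-}\le v_0-\kappa\le(1-\kappa)v_0 .
\end{equation}

\step{IV} \emph{Moments of the adjoint.} Fix $p_1\in(p_0,p)$ and let $q:=p_1/(p_1-1)$. We claim
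that, for all large $n$ and with $C$ independent of $n$,
\begin{equation}\label{moment}
\E_0[(\Gamma_0^*)^q]\le C .
\end{equation}

Suppose first that $p_1>1/\kappa$, that is, $q(1-\kappa)<1$. Write
$\|x\|_q:=(\E_0|x|^q)^{1/q}$. The dual form of Doob's inequality states that
$\|\sum_i\E_ix_i\|_q\le q\|\sum_ix_i\|_q$ for nonnegative random variables $x_i$. Take
$x_i:=v_i\sum_{l\ge i}P_{li}\Gamma_{0,l}$ and $S:=\sum_i\E_ix_i=\sum_iv_iD_{0,i}$. Since
$v_i-\kappa\le(1-\kappa)v_i$, inequality \eqref{key} gives $\sum_ix_i\le1+(1-\kappa)S$. As $S$ is
bounded, it follows that
\[
\|S\|_q\le\frac q{1-q(1-\kappa)} .
\]
By \eqref{dom}, $\Gamma_0^*\le1+S/\kappa$, and \eqref{moment} follows.

It remains to treat the case $N\le C\|\cdot\|_\alpha$, with $q$ arbitrary. Then
\eqref{variation} implies $|\mu_s|(E)\le C\alpha(E)^{1/2}$ for Borel sets $E$. Let
$B=\{j_0,\dots,j_1\}$ be a block of indices with $j_0\ge1$ and $t_{j_1+1}-t_{j_0}\le\ell$. By the
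Cauchy--Schwarz inequality and Fubini's theorem,
\[
\sum_{i\in B}\sum_{l\ge i}P_{li}\le C\int_t^T\alpha\big([t_{j_0}-s,t_{j_1+1}-s)\big)^{1/2}ds
\le C\sqrt\ell .
\]
For $j_0\le j\le j_1+1$ put $\Gamma^B_j:=\max_{j-1\le l\le j_1}\Gamma_{j,l}\ge1$. By \eqref{dom}
and \eqref{first},
\[
\Q(\Gamma^B_j>2\,|\,\G_{t_j})\le\E_j\sum_{i=j}^{j_1}D_{j,i}
\le C\sqrt\ell\;\E_j\Gamma^*_j\le C\sqrt\ell .
\]
Let $\mathsf m:=\max_j\|\E_j[(\Gamma^B_j)^q]\|_{L^\infty}$, which is finite. The event that $l$ is
the first index in $\{j,\dots,j_1\}$ with $\Gamma_{j,l}>2$ belongs to $\G_{t_l}$. On this event
$\Gamma_{j,l}\le2/\kappa$, so $\Gamma^B_j\le(2/\kappa)\Gamma^B_{l+1}$. Conditioning and summing over
$l$, we find
\[
\mathsf m\le2^q+C\sqrt\ell\,(2/\kappa)^q\,\mathsf m .
\]
Hence $\mathsf m\le2^{q+1}$ for a small $\ell$ that does not depend on $n$. For large $n$, the set
$\{1,\dots,n-1\}$ splits into at most $2T/\ell+1$ such blocks, and
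$\Gamma^*_0\le\kappa^{-1}\prod_B\Gamma^B_{j_0(B)}$. Successive conditioning, starting from the last
block, gives \eqref{moment}.

\step{V} \emph{Conclusion.} Multiply \eqref{disc} by the $\G_{t_l}$--measurable variable
$\Gamma_{0,l}$, sum over $l$ and apply $\E_0$. By \eqref{adj},
\[
\E_0\sum_l\Gamma_{0,l}(y_l-y_{l+1})
=\E_0\sum_i(\Gamma_{0,i}-\Gamma_{0,i-1})y_i+\E_0\sum_l\Gamma_{0,l}G_l .
\]
Summation by parts turns this into
\begin{equation}\label{repr}
v_0U(t)=y_0=\E_0\Big[\Gamma_{0,n-1}\,e^{aT}(\xi^1-\xi^2)+\sum_l\Gamma_{0,l}G_l\Big].
\end{equation}
By \eqref{moment} and two applications of H\"older's inequality, every random variable $x\ge0$
satisfies
\[
\E_0[\Gamma_0^*x]\le C(\E_0x^{p_1})^{1/p_1}\le C\,\E[x^p|\G_t]^{1/p}.
\]
So $\xi^1-\xi^2$ and $g$ contribute at most $C\,\E[\Xi^p|\G_t]^{1/p}$ to \eqref{repr}. The errors
$\varepsilon_l$ contribute at most $C\,\E[\omega_n^p|\G_t]^{1/p}$, which tends to $0$ as
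$n\to\infty$ by dominated convergence. If $t=0$ there is no other term. This proves $(i)$, the
sign statement being a consequence of $\Gamma_{0,l}>0$.

If $t>0$, the integrals over $J_-$ remain. The part of $\mathsf R$ carried by the diagonal does
not charge $I_l\times J_-$. By \eqref{first}, the part coming from $\mu_s$ contributes at most
\[
\sup_{[0,t]}|U|\;\E_0\sum_l\Gamma_{0,l}P_{l,-}\le(1-\kappa)\,v_0\sup_{[0,t]}|U| .
\]
By the Cauchy--Schwarz inequality, Fubini's theorem and \eqref{first}, the part coming from
$\rho_s$ contributes at most
\[
C\,\E_0[\Gamma_0^*]\int_t^T\Big(\int\mathbf 1_{\{s+\theta<t\}}U(s+\theta)^2\alpha(d\theta)\Big)^{1/2}ds
\le C\Big(\int_{-\delta}^tU(r)^2dr\Big)^{1/2}.
\]
Dividing by $v_0\ge\kappa$ and letting $n\to\infty$, we obtain $(ii)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nodelay}]
$(i)$ For $\chi$ as in Theorem \ref{forward}, let $(Y^{t,\chi},Z^{t,\chi})$ solve on $[0,T]$ the
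BSDE with terminal value $h(X^{t,\chi})$ and generator
$\mathbf 1_{\{r\ge t\}}f(r,X^{t,\chi},y,z)$. It has moments of all orders \cite{EPQ}. Suppose that
$t_n\to t$ and that $X^{t_n,\chi_n}\to X^{t,\chi}$ in every $L^p$. By continuity and uniform
integrability, the terminal values converge in $L^2(\Prob)$, and the generators evaluated at
$(Y^{t,\chi},Z^{t,\chi})$ converge in $L^2(dr\,d\Prob)$. The standard stability estimate
\cite{EPQ} then gives $Y^{t_n,\chi_n}\to Y^{t,\chi}$ in $\mathcal{S}^2_0$.

For deterministic $\phi$, the solution is $\mathbb{G}^t$--adapted and $Y^{t,\phi}$ is constant on
$[0,t]$. So $u(t,\phi):=Y^{t,\phi}(t)=Y^{t,\phi}(0)$ is deterministic, non--anticipative and
continuous. The $L^2$ estimate and Theorem \ref{forward} give $u\in\mathcal{C}_m$. The identity
$Y^{s,\chi}(s)=u(s,\chi)$ holds for finitely valued $\chi$ by uniqueness, and for general $\chi$ by
approximation. For $s\ge t$ take $\chi=X^{t,\phi}(\cdot\wedge s)$. Then $X^{s,\chi}=X^{t,\phi}$, so
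$Y^{t,\phi}(s)=Y^{s,\chi}(s)=u(s,X^{t,\phi})$ a.s. Both sides are continuous in $s$, so $u$ is a
probabilistic solution.

$(ii)$ We use the following facts from \cite{EKPPQ}. For an obstacle $S\in\mathcal{S}^2_0$ there
is a unique square integrable adapted triple $(R,Z,A)$, with $A$ continuous, nondecreasing and
null at $0$, such that
\[
R(s)=S(T)+\int_s^TL_0|Z|dr+A(T)-A(s)-\int_s^TZ\,dW,\qquad R\ge S,\qquad\int_0^T(R-S)dA=0,
\]
and the map $S\mapsto R$ is continuous in $\mathcal{S}^2_0$. The same holds on any interval
$[t,T]$. Let $R^{t,\phi}$ correspond to $S(r)=\Psi(r\vee t,X^{t,\phi})$, and put
$V(t,\phi):=R^{t,\phi}(t)=R^{t,\phi}(0)$. The argument of part $(i)$ shows that $V$ is continuous
and that $R^{t,\phi}=V(\cdot,X^{t,\phi})$ on $[t,T]$. Clearly $V\ge\Psi$.

Suppose that $V>\Psi$ on $[t,T)\times\Lambda$. Then $A$ is constant on $[t,T]$. With
$\lambda=L_0Z/|Z|$, and $\lambda=0$ where $Z=0$, we get
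$\Psi(t,\phi)\le V(t,\phi)=\E^{\Prob^{t,\lambda}}[\Psi(T,X^{t,\phi})]$, against the hypothesis. So
$V(s,\psi)=\Psi(s,\psi)$ at some $(s,\psi)\in[t,T)\times\Lambda$. For every
$\lambda\in\mathcal{U}^{L_0}_s$, the process $R^{s,\psi}$ is a $\Prob^{s,\lambda}$--supermartingale on
$[s,T]$ which dominates $\Psi(\cdot,X^{s,\psi})$. Optional stopping concludes the proof.
\end{proof}

\end{document}
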